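\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts}
\begin{document}
\baselineskip=16pt

\title{Slopes and Modular Forms on the Kloosterman Eigencurve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf 0. Introduction}

\bigskip
In this paper, we locate all zeros of the $p$-adic symmetric product
$L$-functions of Kloosterman sheaves, in every rank, over the outer
annulus of weight space. In rank two we also identify the curve of
these zeros with an eigencurve of modular forms.

Let $p$ be a prime, let $v$ be the valuation of ${\bf C}_p$ with
$v(p)=1$, and let $n\geq 2$. Let ${\rm Kl}_n$ be Deligne's
Kloosterman sheaf on ${\bf G}_m$ over ${\bf F}_p$. Its Frobenius
trace at $x\in{\bf F}_{p^d}^\ast$ is
$$(-1)^{n-1}\sum_{x_1\cdots x_n=x}\psi({\rm Tr}(x_1+\cdots+x_n)).$$
The Frobenius eigenvalues $\alpha_0(x),\ldots,\alpha_{n-1}(x)$ can be
ordered so that $v(\alpha_j)=jd$, and then $v(\alpha_0-1)\geq
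n/(p-1)$. See [S], or Proposition 1.1 below. So $\alpha_0^s$ makes
sense for $s$ in the disc
$${\cal W}=\Big\{s\in{\bf C}_p\;\Big|\;v(s)>-\frac{n-1}{p-1}\Big\},$$
and we set
$$L_p(s,n,T)=\prod_{x\in|{\bf G}_m|}\;\prod_{m_1,\ldots,m_{n-1}\geq0}
\big(1-\alpha_0^{s-m_1-\cdots-m_{n-1}}\alpha_1^{m_1}\cdots
\alpha_{n-1}^{m_{n-1}}T^{\deg x}\big)^{-1}.$$ This does not depend
on $\psi$. For $s\in{\bf Z}_p$ it is Wan's $p$-adic limit ([W]) of
the $L$-functions of ${\rm Sym}^k{\rm Kl}_n$. Nothing is lost by
working over ${\bf F}_p$, since passing to ${\bf F}_{p^f}$ raises the
reciprocal zeros to the $f$-th power. Define $d_j$, $P$ and $A_p$ by
$$\sum_{j\geq0}d_jX^j=\prod_{i=2}^{n-1}\frac1{1-X^i},\qquad
P(T)=\prod_{j\geq0}(1-p^jT)^{d_j},\qquad
L_p(s,n,T)=P(T)A_p(s,n,T).$$ Fu and Wan proved that $A_p(s,n,T)$ is
entire for $s\in{\bf Z}_p$ ([FW2] Theorem 0.1). The zeros of $P$ are
their trivial zeros. They then asked whether this theorem extends to
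the non-integral weights considered by Grosse-Kl\"onne ([GK]), what
the Newton polygon of $A_p$ is, and how the curve $A_p(s,n,T)=0$ is
related to $p$-adic automorphic forms. Our first theorem says that
outside the unit disc, the non-trivial zeros repeat the pattern of
the trivial ones.

\bigskip
\noindent{\bf Theorem 0.1.} For every $p$ and $n$, the function
$A_p(s,n,T)$ is analytic on ${\cal W}\times{\bf A}^1$. Suppose
$s\in{\cal W}$ and $v(s)<0$, and set
$$\mu=(-1)^{n+1}p^ns^{p-1}.$$ Then the reciprocal zeros of
$A_p(s,n,T)$, counted with multiplicity, can be listed as
$$\mu^ap^j(1+\epsilon_{a,j,i}),\qquad a\geq1,\quad j\geq0,\quad
1\leq i\leq d_j,$$ with $v(\epsilon_{a,j,i})>0$. In particular,
$A_p(s,n,T)$ has the same Newton polygon as $\prod_{a\geq1}P(\mu^aT)$.
Its slopes are the numbers $a(n+(p-1)v(s))+j$, where each pair
$(a,j)$ is taken $d_j$ times.

\bigskip
For $s\in{\bf Z}_p$ or for finite symmetric products, lower bounds
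for the Newton polygon were given by Haessig ([H]) and
Fres\'an--Sabbah--Yu ([FSY]) in rank two, and by Haessig--Sperber
([HS]) and Wei ([We]) in higher rank. Theorem 0.1 is the counterpart,
in all ranks, of the theorems of Buzzard--Kilford ([BK]), Roe ([R])
and Liu--Wan--Xiao ([LWX]) on the boundary of the Coleman--Mazur
eigencurve. For $n=2$ and $p=2,3$, where Kloosterman sums come from
elliptic curves, its slopes agree with those of [BK] and [R]. It has
the following consequences inside the unit disc.

\bigskip
\noindent{\bf Theorem 0.2.} Write $A_p(s,n,T)=\sum a_N(s)T^N$, and
let ${\rm HP}$ be the Newton polygon of $\prod_{a\geq1}P(p^{an}T)$.

(1) For every $s\in{\bf C}_p$ with $v(s)\geq0$, the Newton polygon of
$A_p(s,n,T)$ lies on or above ${\rm HP}$.

(2) Let $(N,H)$ be the vertex of ${\rm HP}$ at which the slopes
$\leq h$ end. Then $p^{-H}a_N(s)$ lies in ${\bf Z}_p\langle
s\rangle$, and its reduction modulo $p$ is a polynomial of degree
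exactly
$$(p-1)\sum_{a\geq1,\;an+j\leq h}ad_j.$$ So the two polygons agree up
to this vertex for all $s$ outside finitely many residue classes.

(3) For all but countably many $s\in{\bf Z}_p$, every zero of
$L_p(s,2,T)$ is simple.

\bigskip
Haessig conjectured in [H] that for each $s\in{\bf Z}_p$, all but
finitely many zeros of $L_p(s,2,T)$ are simple. Part (3) proves this
outside a countable set of weights.

We turn to the automorphic question. Let $n=2$ and let $p$ be odd.
Let $G_p$ be Hecke's triangle group of type $(2,p,\infty)$, generated
by $\tau\mapsto-1/\tau$ and $\tau\mapsto\tau+2\cos(\pi/p)$. It is the
modular group for $p=3$ and is not arithmetic for $p\geq5$. Let $t$
be its Hauptmodul with values $0,1,\infty$ at the cusp and at the
points of order $2$ and $p$. Put $a_\pm=\frac14\pm\frac1{2p}$, and
define $F,G\in{\bf Q}[[t]]$ by
$$F+\nu G\equiv\sum_{i\geq0}
\frac{(a_-+\nu)_i(a_++\nu)_i}{(1+\nu)_i^2}\,t^i\pmod{\nu^2}.$$ It is
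classical (see [DGMS]) that $te^{G/F}$ is a constant multiple of the
Fourier variable at the cusp, and that the modular forms of even
weight $k$ for $G_p$ lie in $F^k\,{\bf C}[t,(1-t)^{-1/2}]$.

From now on $\pi$ denotes a root of $\pi^{p-1}=-p$. Set
$$x=a_-a_+\pi^{-2}t,\qquad q=\kappa\,xe^{G/F},$$ where
$\kappa\in1+p{\bf Z}_p$ is the explicit constant (4.4). The space of
overconvergent modular forms of weight $s$ for $G_p$ is defined to be
$$M_s^\dagger(G_p)=\{F^sf(x)\mid f\hbox{ converges on }|x|\leq r
\hbox{ for some }r>1\}\subset{\bf C}_p[[q]].$$

\bigskip
\noindent{\bf Theorem 0.3.} For every $s\in{\cal W}$, Atkin's operator
$U:\sum b_iq^i\mapsto\sum b_{pi}q^i$ preserves $M_{s+2}^\dagger(G_p)$,
and
$$L_p(s,2,T)=\det(1-TU,M_{s+2}^\dagger(G_p)).$$

\bigskip
Haessig predicted a formula of this kind in [H], where he suggested
Hilbert modular forms. The group $G_p$ also accounts for the finite
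symmetric products. Fix a prime $l\neq p$ and an isomorphism
$\overline{\bf Q}_l\cong{\bf C}$. For even $k\geq2$, the
Eichler--Shimura cohomology
$$H_k\cong S_{k+2}(G_p)\oplus\overline{S_{k+2}(G_p)}$$ carries a
canonical action of the absolute Galois group of ${\bf Q}(\zeta_p)$,
which we construct in \S5. As in [FW2], let
$$K_p(k,2,T)=\det\big(1-T\,{\rm Frob},H^1({\bf P}^1_{\overline{\bf F}_p},
j_\ast{\rm Sym}^k{\rm Kl}_2)\big).$$

\bigskip
\noindent{\bf Theorem 0.4.} For even $k\geq2$, the representation
$H_k$ is unramified at the prime $\mathfrak p$ above $p$, and
$$K_p(k,2,T)=\det(1-T\,{\rm Frob}_{\mathfrak p},H_k).$$

\bigskip
Fu and Wan regard $K_p(k,2,T)$ as an analogue of the $p$-th Hecke
polynomial in weight $k+2$. Theorem 0.4 says that it is the Euler
factor at $p$ of the cusp forms of that weight for $G_p$. For several
arithmetic triangle groups, the Euler factors at almost all primes
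were expressed by hypergeometric sums in [HLLT]. Here the prime
divides the order of an elliptic point.

\bigskip
\noindent{\bf Remark.} We do not determine the Newton polygon at an
individual $s\in{\bf Z}_p$, since the polynomials in Theorem 0.2 (2)
may vanish on ${\bf F}_p$. We give no automorphic description for
$n\geq3$.

\bigskip
Here is the plan. In \S1 we put the Frobenius matrix of ${\rm Kl}_n$
in a normal form. In \S2 we express $L_p(s,n,T)$ through an operator
whose matrix is integral even for non-integral $s$. Its reduction is
triangular, and this gives Theorems 0.1 and 0.2 in \S3. Theorems 0.3
and 0.4 are proved in \S4 and \S5, each of which has its own notation.

\bigskip\bigskip
\centerline{\bf 1. A Normal Form for the Frobenius Matrix}

\bigskip
Let $\Lambda(X)=\sum_{i\geq0}X^{p^i}/p^i$, and let
$E(X)=\exp\Lambda(X)=\sum E_iX^i\in{\bf Z}_p[[X]]$ be the Artin--Hasse
series. Fix a zero $\varpi$ of $\Lambda$ with $v(\varpi)=1/(p-1)$, and
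let $O={\bf Z}_p[\varpi]$. We have $\varpi^{p-1}/p\equiv-1$ modulo
$\varpi$. Put
$$H(z)=z\frac d{dz}\log\prod_{k\geq0}E(\varpi z^{p^k})
=\sum_{k\geq0}p^k\Big(\sum_{i\leq k}\frac{\varpi^{p^i}}{p^i}\Big)z^{p^k}.$$
As $\Lambda(\varpi)=0$, the coefficient of $z^{p^k}$ has valuation at
least $\frac{p^{k+1}}{p-1}-1$. Hence $H(z)\in O[[\varpi z]]$, and
$\varpi^{p-1}H(z)\in X+X^2O[[X]]$ for $X=\varpi^pz$. Set
$$X_i=\varpi^px_i,\qquad D_i=x_i\frac\partial{\partial x_i}+H(x_i),
\qquad e_j=H(x_1)\cdots H(x_j).$$

We recall Dwork's description of the Kloosterman sum ([AS] \S\S2--3).
For a nonzero Teichm\"uller element $x$, let
$${\cal B}_x=O[x][[X_1,\ldots,X_n]]/(X_1\cdots X_n-\varpi^{pn}x),
\qquad V_x={\cal B}_x[1/p]\Big/\sum_{i<n}(D_i-D_n){\cal B}_x[1/p].$$
Write $y=\varpi^nx$. Let $\Psi$ send $\prod(\varpi x_i)^{a_i}$ to
$y^r\prod X_i^{b_i}$ if $a_i=r+pb_i$ for all $i$, with $0\leq r<p$,
and to $0$ if the $a_i$ are not all congruent modulo $p$. Then
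$$\alpha=\Psi\circ\prod_iE(\varpi x_i)$$ induces maps $V_x\to
V_{x^p}$. If $x^{p^d}=x$, the composite of $d$ of these maps has
eigenvalues $\alpha_0,\ldots,\alpha_{n-1}$, taken over
${\bf F}_{p^d}$.

Now regard $y$ as a variable. Then $\alpha(e_j)$ lies in
$${\cal B}=O[[y,X_1,\ldots,X_n]]/(X_1\cdots X_n-y^p),$$ which is
complete and flat over $O[[y]]$, and which specializes to
${\cal B}_{x^p}$. The operators $\varpi^{p-1}(D_i-D_n)$ on ${\cal B}$
commute and are $O[[y]]$-linear. Modulo $(\varpi,y)$ they are
multiplication by unit multiples of $X_i-X_n$. These elements form a
regular sequence in ${\bf F}_p[[X_1,\ldots,X_n]]/(X_1\cdots X_n)$,
with quotient ${\bf F}_p[X]/(X^n)$. So the quotient of ${\cal B}$ by
the images of these operators is free over $O[[y]]$ with basis
$p^ie_i$ $(0\leq i<n)$. In this quotient we write
$$\alpha(e_j)=\sum_ip^iB_{ij}(y)e_i,\qquad B_{ij}\in O[[y]].$$

The map ${\cal B}\to O[y]/(y^p)$ which sends all $X_i$ to $0$ kills
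the images of the operators, and kills $e_i$ for $i>0$. Applying it to
$\alpha(1)$, we get $B_{00}\equiv1+y$ modulo $y^2$. At $y=0$, after
inverting $p$, all the $D_i$ induce the same operator $N$ on the
quotient. We have $e_{j+1}=D_{j+1}e_j$, $e_n=0$ and $\alpha
D_i=pD_i\alpha$ there. Thus $\alpha(e_j)=p^jN^j\alpha(1)$, and $B(0)$
is lower triangular with $1$ on the diagonal.

Let $\Pi={\rm diag}(1,p,\ldots,p^{n-1})$. The recursion
$$C_{jj}=1,\qquad(p^j-p^i)C_{ij}=\sum_{j\leq k<i}p^iB_{ik}(0)C_{kj}
\quad(i>j)$$ defines a lower triangular matrix $C$ with $\Pi
B(0)C=C\Pi$ and $C_{ij}\in p^{i-j}O$. So $\Pi^{-1}C^{-1}\Pi$ is
integral. Replace $B$ by $(\Pi^{-1}C^{-1}\Pi)BC$. This conjugates
$\Pi B$ by $C$, makes $B(0)$ the identity, and does not change
$B_{00}$ modulo $p$. Conjugating once more by $\Pi$, we arrive at the
following.

\bigskip
\noindent{\bf Proposition 1.1.} There is a matrix $B(y)\in
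I+yM_n(O[[y]])$, with $b:=B_{00}'(0)\equiv1$ modulo $p$, which has the
following property. Let $M(x)=B(\varpi^nx)\Pi$. If $x^{p^d-1}=1$, the
eigenvalues of $M(x^{p^{d-1}})\cdots M(x^p)M(x)$ are the Frobenius
eigenvalues of ${\rm Kl}_n$ at the reduction of $x$ in
${\bf F}_{p^d}^\ast$.

\bigskip\bigskip
\centerline{\bf 2. An Integral Operator for Non-integral Weights}

\bigskip
Fix $c\in{\cal W}$, algebraic over ${\bf Q}_p$, with $v(c)<0$. Enlarge
$O$ to the ring of integers of a finite extension containing $c$, and
let $\mathfrak m$ be its maximal ideal. We treat all $s$ with
$|s|\leq|c|$ together by writing $s=cS$ and working over $R=O\langle
S\rangle$. Put
$$Y=c\varpi^nx,\qquad\delta=(c\varpi^n)^{p-1},\qquad
w=v(\delta)=n+(p-1)v(c).$$ Then $w>1$ and $Y(x)^p=\delta Y(x^p)$.

Let $M(x)$ act on a basis $e_0,\ldots,e_{n-1}$, and use the coordinates
$Z_j=ce_j/e_0$ $(1\leq j<n)$. It multiplies $e_0$ by $u$ and sends
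$Z_j$ to $\Phi_j=p^j\phi_j$, where
$$u=B_{00}+c^{-1}\sum_{i\geq1}B_{i0}Z_i,\qquad
\phi_j=u^{-1}\Big(cB_{0j}+\sum_{i\geq1}B_{ij}Z_i\Big),$$ and $B$ is
evaluated at $Y/c$. Since $B(0)=I$, these series lie in $O[Z][[Y]]$,
and
$$u\equiv1+bY/c\pmod{c^{-2}Y},\qquad
\phi_j\equiv Z_j+b_jY\pmod{\mathfrak m}\eqno(2.1)$$ for some $b_j\in
O$. For $|x|=1$ we have $u\equiv1$ modulo $\varpi^n$, and we can define
an operator on the functions on the polydisc $|Z_j|\leq1$ by
$$g^0(x)f=u^s\,f(\Phi).$$

Suppose $x^{p^d-1}=1$. The composite $g^0(x^{p^{d-1}})\cdots g^0(x)$
has the form $f\mapsto u_d^s\,f(\Phi^{(d)})$, where $\Phi^{(d)}$ is a
projective linear contraction of the polydisc. Its fixed point $Z^\ast$
comes from an eigenvector of the transposed Frobenius matrix. The
eigenvalue $u_d(Z^\ast)$ is a unit, so it is $\alpha_0$, and the
differential of $\Phi^{(d)}$ at $Z^\ast$ has eigenvalues
$\alpha_j/\alpha_0$ $(j\geq1)$. Filtering by the order of vanishing at
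$Z^\ast$, we get
$${\rm Tr}\big(g^0(x^{p^{d-1}})\cdots g^0(x)\big)
=\alpha_0^s\prod_{j\geq1}(1-\alpha_j/\alpha_0)^{-1}.\eqno(2.2)$$

The series $u^s$ is not integral in $Y$ and $Z$, because of the
denominators of the binomial coefficients. We now remove these
denominators without changing the traces (2.2). For a character of
rank one, the use of $E$ for this purpose comes from the $T$-adic
theory of Liu and Wan ([LW]). In our situation the error terms also
involve $Z$, and the contraction $\Phi$ makes them small.

\bigskip
\noindent{\bf Lemma 2.1.} There is a series $\Gamma\in1+YR[Z][[Y]]$
with $\Gamma\equiv E(SY)$ modulo $\mathfrak m$, such that (2.2) still
holds when $g^0(x)$ is replaced by $g(x):f\mapsto\Gamma\,f(\Phi)$.

\bigskip
\noindent{\bf Proof.} By (2.1) and induction on the degree in $Y$, we
can write
$$u=E(bY/c)\prod_zE(z),$$ where $z$ runs over monomials $\lambda
Y^aZ^m$ with $\lambda\in c^{-2}O$, $a\geq1$ and $(a,m)\neq(1,0)$, and
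each $a$ occurs finitely often. For $|x|=1$ and $|Z_j|\leq1$, both $z$
and $sz$ have valuation greater than $1/(p-1)$, and
$$E(z)^s=E(sz)\exp\Big(\sum_{k\geq1}(s-s^{p^k})\frac{z^{p^k}}{p^k}\Big).$$
The exponents on the right depend on $x$ only through $x^p$. Their sum
over all $z$ is $h(Y(x^p),Z)$, where
$$h(Y,Z)=\sum_z\sum_{k\geq1}(s-s^{p^k})\lambda^{p^k}\,
\frac{\delta^{ap^{k-1}}}{p^k}\,Y^{ap^{k-1}}Z^{mp^k}.$$ Here
$(s-s^{p^k})\lambda^{p^k}\in R$, and the fraction has valuation at
least $aw-1>0$. If $m\neq0$, substituting $\Phi$ for $Z$ gains a factor
$p$. If $m=0$, then $a\geq2$. So every coefficient of $h(Y,\Phi)$ has
valuation at least $w>1/(p-1)$. Therefore $\exp h(Y,\Phi)$ is integral
and is congruent to $1$ modulo $\mathfrak m$. The same is true of each
$E(sz)$, since $s\lambda\in c^{-1}R$.

It remains to treat the factor $E(bY/c)=E(b\varpi^nx)$. As $w>1$, the
series $\Lambda(c\varpi^nX)/(c\varpi^n)$ lies in $O\langle X\rangle$
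and is congruent to $X$ modulo $\mathfrak m$. So there is $\beta\in R$,
congruent to $S$, with $\Lambda(c\varpi^n\beta)=s\Lambda(b\varpi^n)$.
Define
$$\Gamma=E(\beta Y)\cdot\prod_zE(sz)\cdot\exp h(Y,\Phi).$$ For $|x|=1$,
the function $h_x=h(Y(x),Z)$ has valuation greater than $1/(p-1)$, and
$$g(x)=\frac{E(c\varpi^n\beta x)}{E(b\varpi^nx)^s}\;
e^{-h_{x^p}}\circ g^0(x)\circ e^{h_x}.$$ Along an orbit
$x,x^p,\ldots,x^{p^{d-1}}$ with $x^{p^d}=x$, the exponentials combine
into a conjugation. The product of the scalars is
$$\exp\Big(\big(\Lambda(c\varpi^n\beta)-s\Lambda(b\varpi^n)\big)
\sum_ix^{p^i}\Big)=1.$$ This proves the lemma.

\bigskip
Let $\psi_x$ send $x^{pa}$ to $x^a$ and kill the other powers of $x$.
It sends $Y^{pa}$ to $\delta^aY^a$. For $m=(m_1,\ldots,m_{n-1})$, put
$\langle m\rangle=\sum jm_j$. The coefficient of $Y^aZ^m$ in
$\psi_x(g(x)Y^{a'}Z^{m'})$ is
$\delta^aA_{(a,m),(a',m')}\,p^{\langle m'\rangle}$, where
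$$A_{(a,m),(a',m')}=\hbox{the coefficient of }Y^{pa-a'}Z^m\hbox{ in }
\Gamma\prod_j\phi_j^{m_j'}.\eqno(2.3)$$ The matrix $A$ has entries in
$R$. Let $D$ be the diagonal matrix with entries $\delta^ap^{\langle
m\rangle}$. These tend to $0$, so $DA$ is completely continuous, and its
powers have the same traces as those of $\psi_x\circ g(x)$. We have
$$(\psi_x\circ g(x))^d=\psi_x^d\circ g(x^{p^{d-1}})\cdots g(x).$$ The
diagonal blocks of this operator are the coefficients of $x^{(p^d-1)a}$
$(a\geq0)$ in $g(x^{p^{d-1}})\cdots g(x)$. Summing over the $(p^d-1)$-th
roots of unity picks out these coefficients. So Lemma 2.1 gives
$$(p^d-1)\,{\rm Tr}((DA)^d)=\sum_{x\in{\bf F}_{p^d}^\ast}
\alpha_0^s\prod_{j\geq1}(1-\alpha_j/\alpha_0)^{-1}.$$ The right side is
the coefficient of $T^d/d$ in $\log L_p(s,n,T)$. We have proved the
following.

\bigskip
\noindent{\bf Proposition 2.2.} Let $C(s,T)=\det(1-TDA)\in1+TR[[T]]$.
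For $|s|\leq|c|$ we have
$$L_p(s,n,T)=C(s,T)/C(s,pT).$$

\bigskip\bigskip
\centerline{\bf 3. The Zeros of $A_p(s,n,T)$}

\bigskip
We need one determinant. Its non-vanishing also follows from the
degree one case of [DWX].

\bigskip
\noindent{\bf Lemma 3.1.} Put $E_i=0$ for $i<0$. Modulo $p$, we have
$$\Delta_a:=\det\big(E_{pi-j}S^{pi-j}\big)_{0\leq i,j\leq a}
\equiv\prod_{i=0}^a(-S^{p-1})^i.$$

\noindent{\bf Proof.} By homogeneity we may take $S=1$. Work in
${\bf F}_p[[x]]$, and let $\theta=x\,d/dx$. The series $\ell=\theta
E/E=\sum_{i\geq0}x^{p^i}$ satisfies $\ell(x)=x+\ell(x^p)$. Since
$\psi_x\theta=0$, for any $f$ we have
$$\psi_x(E\cdot(\theta+x)f)=-\ell\,\psi_x(Ef).$$ The polynomial
$f_i=(\theta+x)^i1$ is monic of degree $i$, and
$\psi_x(Ef_i)=(-\ell)^i\psi_x(E)$ begins with $(-1)^ix^i$. Now
$\Delta_a$ is the determinant of the map $f\mapsto\psi_x(Ef)$ modulo
$x^{a+1}$ on polynomials of degree at most $a$. The lemma follows.

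\bigskip
\noindent{\bf Proposition 3.2.} Suppose $|s|=|c|$. Up to factors of the
form $1+\epsilon$ with $v(\epsilon)>0$, the reciprocal zeros of $C(s,T)$
are the numbers $\mu^ap^{\langle m\rangle}$, one for each pair $(a,m)$
with $a\geq0$ and $m\in{\bf Z}_{\geq0}^{n-1}$.

\bigskip
\noindent{\bf Proof.} Now $S$ is a unit. By (2.1), (2.3) and Lemma 2.1,
the entries of the reduction $\overline A$ are coefficients of
$E(SY)\prod(Z_j+b_jY)^{m_j'}$. They vanish unless $m_j\leq m_j'$ for
all $j$. So $\overline A$ is block triangular in $m$, and each diagonal
block is the matrix $(E_{pa-a'}S^{pa-a'})_{a,a'}$.

Call $aw+\langle m\rangle$ the weight of $(a,m)$. Fix a rational number
$h$, choose $T_0$ with $v(T_0)=-h$, and put $T=\tau T_0$. In $1-TDA$,
divide each row of weight less than $h$ by $-T_0\delta^ap^{\langle
m\rangle}$. The resulting matrix is integral, and its rows of weight
greater than $h$ reduce to rows of the identity. Hence the reduction of
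its determinant is a finite product over $m$. For a given $m$, let $a$
be the largest integer for which $(a,m)$ has weight at most $h$. If the
weight is less than $h$, the factor for $m$ is the reduction of
$\tau^{a+1}\Delta_a$. If the weight equals $h$, it is the reduction of
$$\tau^a\Delta_{a-1}\Big(1-\tau T_0\delta^ap^{\langle m\rangle}
\frac{\Delta_a}{\Delta_{a-1}}\Big),\qquad\Delta_{-1}=1.$$ By Lemma 3.1,
all $\Delta_a$ are units, and $\delta^a\Delta_a/\Delta_{a-1}$ equals
$(-(s\varpi^n)^{p-1})^a$, and so $\mu^a$, up to a factor $1+\epsilon$.
By the Weierstrass preparation theorem, this describes the reciprocal
zeros of valuation $h$. As $h$ is arbitrary, the proposition follows.

\bigskip
\noindent{\bf Proof of Theorem 0.1.} By Proposition 2.2, the coefficients
$a_N(s)$ of $A_p$ lie in $R$. For $s\in{\bf Z}_p$, the function $A_p$ is
entire by [FW2], and it divides $C(s,T)=P(T)A_p(s,n,T)C(s,pT)$. So its
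Newton polygon lies above that of $C$, and
$$|a_N(s)|\leq\varepsilon_N:=p^{-W_N}\qquad(s\in{\bf Z}_p),$$ where $W_N$
is the sum of the $N$ smallest weights. Note that $W_N/N\to\infty$.

Write $a_N(s)=\sum_kf_k\,s(s-1)\cdots(s-k+1)$. The polynomials
$c^{-k}s(s-1)\cdots(s-k+1)$ form an orthonormal basis of $R$, so
$|f_k|\leq|c|^{-k}$. Also $k!f_k$ is an integral combination of
$a_N(0),\ldots,a_N(k)$, so $|f_k|\leq\varepsilon_Np^{k/(p-1)}$. Let
$1\leq\rho<|c|$, and choose $\vartheta\in(0,1)$ so small that
$\rho\,p^{\vartheta/(p-1)}\leq|c|^{1-\vartheta}$. The weighted geometric
mean of the two bounds gives $|f_k|\rho^k\leq\varepsilon_N^\vartheta$.
Hence $|a_N(s)|\leq p^{-\vartheta W_N}$ for all $|s|\leq\rho$. Such discs
exhaust ${\cal W}$, so $A_p$ is analytic on ${\cal W}\times{\bf A}^1$.

Now let $v(s)<0$, and choose $c$ with $|c|=|s|$. The reciprocal zeros of
$L_p(s,n,T)$ are those of $C(s,T)$ with those of $C(s,pT)$ removed. In
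Proposition 3.2, multiplication by $p$ increases $m_1$ by one. So the
pairs $(a,m)$ with $m_1=0$ remain, and there are $d_j$ such $m$ with
$\langle m\rangle=j$. Dividing by $P(T)$ removes the pairs with $a=0$.
This completes the proof.

\bigskip
\noindent{\bf Proof of Theorem 0.2.} By the maximum principle, $|a_N(s)|$
on the unit disc is bounded by its maximum on $|s|=|c|$. Apply Theorem
0.1 and let $|c|$ tend to $1$. This gives (1).

Let $e$ be the degree asserted in (2). For $v(s)<0$ close to $0$, the $N$
smallest slopes in Theorem 0.1 are those with $an+j\leq h$, and the next
slope is strictly larger. So $v(a_N(s))=H+e\,v(s)$ for all such $s$.
This means that $p^{-H}a_N$ has Gauss norm $1$ and that its reduction has
degree $e$. Its coefficients lie in ${\bf Q}_p$ because
$a_N({\bf Z}_p)\subset{\bf Z}_p$.

For (3), consider the curve $L_p(s,2,T)=0$ over the disc $|s|\leq|c|$.
Each irreducible component is the zero locus of an entire series with
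constant term $1$ ([CM] \S1.3, [C] Theorem 4.2.2). So it has points above
all but finitely many $s$, and in particular a point with $v(s)<0$. At
such a point $\partial L_p/\partial T\neq0$, because the slopes
$a(2+(p-1)v(s))$, $a\geq0$, are distinct. Therefore the common zeros of
$L_p$ and $\partial L_p/\partial T$ form an analytic set of dimension
$0$. This set is finite in each region $|T|\leq p^r$, and hence
countable.

\bigskip\bigskip
\centerline{\bf 4. Atkin's Operator for the Hecke Group}

\bigskip
Let $p$ be odd. Let ${\cal R}$ be the ring of power series in $x$ over
${\bf Z}_p[\pi^2]$ which converge on a disc of radius greater than $1$.
Let $I=\pi^2{\cal R}$, the ideal of elements of Gauss norm less than $1$.
Put $\theta=x\,d/dx$. Let $\nu$ satisfy $\nu^2=0$, and write
$x^\nu=1+\nu\log x$.

We first recall Dwork's Frobenius structure on the Bessel equation
([Dw2]) in the form we need. Define $c_i(\nu)$ for $i\in{\bf Z}$ by
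$c_0=1$ and $(i+\nu)c_i=\pi c_{i-1}$. These have at most polynomial
growth in $|i|$, and $c_i^2=0$ for $i<0$. The series
$$J_\nu=\sum_ic_i(\nu)^2x^{i+\nu}$$ satisfies $\theta^2J_\nu=\pi^2xJ_\nu$.
So $\theta^mJ_\nu$ is a combination of $J_\nu$ and $\theta J_\nu$ whose
coefficients lie in ${\bf Z}[\pi^2x]$ and have degree at most $m/2$.

Write $\exp(\pi z-\pi z^p)=\sum\epsilon_jz^j$. We have
$\epsilon_j\in\pi^j{\bf Q}$ and $v(\epsilon_j)\geq j(p-1)/p^2$. The
product of this series with $\sum c_i(\nu)z^{p(i+\nu)}$ is killed by
$d/dz-\pi$. Hence
$$\sum_{j+pi=N}\epsilon_jc_i(\nu)=(1+\gamma\nu)\,c_N(p\nu),\qquad
\gamma=\sum_{m\geq1}(-1)^{m-1}(m-1)!\,\frac{\epsilon_{pm}}{\pi^m}
\in p{\bf Z}_p.$$ Square this identity, multiply by $x^{N+p\nu}$, and
sum over $N$. Using the recursion for $c_i$, we get
$$(1+2\gamma\nu)J_{p\nu}(x)=\sum_{j,m\geq0}n_m
\frac{\epsilon_j\epsilon_{j+pm}}{\pi^m}\,x^j\,
\big(\theta(\theta-1)\cdots(\theta-m+1)J_\nu\big)(x^p),$$ where $n_0=1$
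and $n_m=2$ for $m>0$. The fraction lies in ${\bf Q}(\pi^2)$ and has
valuation at least
$2j\frac{p-1}{p^2}+m\big(\frac{p-1}p-\frac1{p-1}\big)$. Both rates are
positive as $p\geq3$. Let ${\bf J}_\nu$ be the column $(J_\nu,\theta
J_\nu)$. The last identity and its derivative give
$$(1+2\gamma\nu)\,{\bf J}_{p\nu}(x)={\cal A}(x)\,{\bf J}_\nu(x^p),\qquad
{\cal A}\equiv{\rm diag}(1,0)\pmod I.\eqno(4.1)$$

Next we pass from the Bessel equation to the equation of $G_p$. The point
is that $v(a_\pm^{-1})=1$. Let $S_r(z)$ be the polynomial with
$S_r(i)=\sum_{0\leq j<i}j^r$, and define
$$g(z)=\exp\sum_{r\geq1}\frac{(-1)^{r-1}}r(a_-^{-r}+a_+^{-r})S_r(z).$$ By
the von Staudt--Clausen theorem, the coefficients of the $r$-th term have
valuation at least $r-1-v(r(r+1))$. This is positive for $r\geq3$, and
the terms with $r=1,2$ are divisible by $p$ by inspection. So
$g\in1+pz{\bf Z}_p[[z]]$ converges on a disc of radius greater than $1$.
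It satisfies $g(z+1)=g(z)(1+z/a_-)(1+z/a_+)$. Comparing coefficients, we
find
$$g(\theta)J_\nu=g(\nu)F_\nu,\qquad F_\nu:=x^\nu(F+\nu G).$$ Thus the
column $g(\nu)(F_\nu,\theta F_\nu)$ is obtained from ${\bf J}_\nu$ by a
matrix which is independent of $\nu$ and is congruent to the identity
modulo $I$. Now (4.1) becomes
$$(1+\delta\nu)F_{p\nu}(x)=A(x)F_\nu(x^p)+B(x)(\theta F_\nu)(x^p),
\eqno(4.2)$$ with $A\in1+I$, $B\in I$ and
$\delta=2\gamma+(p-1)g'(0)\in p{\bf Z}_p$.

We remove $B$ by changing the lifting of Frobenius, following Dwork's
method of excellent liftings ([Dw1]). The hypergeometric equation reads
$$(1-t)\theta^2F_\nu=\pi^2xF_\nu+\tfrac12t\,\theta F_\nu.$$ So
$\theta^mF_\nu=P_mF_\nu+Q_m\theta F_\nu$, where $P_m$ and $Q_m$ are
bounded by $1$ on a fixed disc of radius greater than $1$. For
$|h|<|\pi|$, Taylor's formula gives $F_\nu(xe^h)={\cal P}F_\nu+{\cal
Q}\,\theta F_\nu$ with
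$${\cal P}(x,h)=1+\sum_{m\geq2}P_m\frac{h^m}{m!},\qquad
{\cal Q}(x,h)=h+\sum_{m\geq2}Q_m\frac{h^m}{m!}.$$ Fix $\rho$ with
$|\pi|^2<\rho<|\pi|$. For $r>1$ close to $1$, the map
$$h\longmapsto h-{\cal Q}(x^p,h)+(B/A)\,{\cal P}(x^p,h)$$ is a contraction
of the ball of radius $\rho$ in the space of functions on $|x|\leq r$.
Its fixed point $h$ lies in $I$. Put $\sigma(x)=x^pe^{h(x)}$ and
$u=A/{\cal P}(x^p,h)\in1+I$. Then (4.2) says that
$$(1+\delta\nu)F_{p\nu}(x)=u(x)F_\nu(\sigma(x)).\eqno(4.3)$$ We define
$$\kappa=\exp\frac\delta{p-1}=\exp\Big(g'(0)+\frac{2\gamma}{p-1}\Big).
\eqno(4.4)$$ Since $F_\nu=F\cdot(q/\kappa)^\nu$, comparing the
coefficients of $1$ and $\nu$ in (4.3) gives the first assertion of the
following proposition. We regard $F$ and $q$ as series in $x$.

\bigskip
\noindent{\bf Proposition 4.1.} We have $F=u\cdot F\circ\sigma$ and
$q\circ\sigma=q^p$. Put $u_d=\prod_{i<d}u\circ\sigma^i$. The nonzero fixed
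points of $\sigma^d$ in $|x|\leq r^{1/p^d}$ are simple and reduce
bijectively to ${\bf F}_{p^d}^\ast$. At such a point we have
$u_d=\alpha_0$ and $(\sigma^d)'=\alpha_1/\alpha_0$.

\bigskip
\noindent{\bf Proof.} We have $|\sigma^d(x)/x^{p^d}-1|<1$, so the
description of the fixed points follows from Hensel's lemma.

Let $J=J_0$. Dwork's unit root formula ([Dw2]) says that ${\cal
F}(x)=J(x)/J(x^p)$ is an invertible analytic function on $|x|\leq1$, and
that $\alpha_0=\prod_{i<d}{\cal F}(\hat x^{p^i})$ for the Teichm\"uller
lifting $\hat x$. It follows that
$$\eta=\theta J/J=\sum_ip^i(\theta{\cal F}/{\cal F})(x^{p^i})$$ is
analytic and bounded by $1$ on $|x|\leq1$. So $F/J=g(\theta)J/J$ is an
invertible analytic function there, and so is
$${\cal T}(x,\xi)=\frac{J(xe^\xi)}{J(x)}
=\exp\sum_{m\geq1}(\theta^{m-1}\eta)(x)\frac{\xi^m}{m!}\qquad
(|\xi|\leq|\pi|^2).$$ Write the orbit of a fixed point as $x_i=\hat
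x_ie^{\xi_i}$, with $\hat x_i=\hat x^{p^i}$ and $|\xi_i|\leq|\pi|^2$. Then
$\xi_{i+1}=p\xi_i+h(x_i)$. The factors $F/J$ cancel along the orbit, and
we get
$$u_d(x_0)=\prod_{i<d}\frac{{\cal F}(x_i)}{{\cal T}(x_i^p,h(x_i))}
=\prod_{i<d}{\cal F}(\hat x_i)
\frac{{\cal T}(\hat x_i,\xi_i)}{{\cal T}(\hat x_{i+1},\xi_{i+1})}
=\alpha_0.$$ The identities between ${\cal F}$ and ${\cal T}$ used here
are evident for $|x|<1$, and hold for $|x|\leq1$ by analytic continuation.

Let $\omega=(1-t)^{-1/2}dx/x$. The Wronskian of the hypergeometric
equation gives $dq/q=F^{-2}\omega$. Hence $\sigma^\ast\omega=pu^{-2}\omega$,
and at a fixed point $(\sigma^d)'=p^d/\alpha_0^2=\alpha_1/\alpha_0$.

\bigskip
\noindent{\bf Proof of Theorem 0.3.} Let $\Omega_r$ be the space of forms
$f\,dx/x$ with $f$ analytic on $|x|\leq r$. Multiplication by $dq/q$
identifies $M_{s+2}^\dagger(G_p)$ with $\bigcup_{r>1}F^s\Omega_r$. Take $r$
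close to $1$. Then $u^s$ converges on $|x|\leq r$, because $u\in1+I$ and
$s\in{\cal W}$.

The map $\sigma$ is finite of degree $p$ from $|x|\leq r$ onto $|x|\leq
r^p$, and it is totally ramified over $0$. So its trace $\sigma_\ast$ on
forms may be computed formally at $0$, where $\sigma$ is $q\mapsto q^p$.
We get $\sigma_\ast(\varphi\,dq/q)=(U\varphi)\,dq/q$. For
$\xi\in\Omega_r$ we have $\sigma_\ast(F^s\xi)=F^s\sigma_\ast(u^s\xi)$.
Hence $U$ corresponds to the map
$$\Omega_r\to\Omega_{r^p}\subset\Omega_r,\qquad
\xi\mapsto\sigma_\ast(u^s\xi),$$ which is completely continuous. Its
Fredholm determinant is independent of $r$, and is by definition the
determinant in the theorem.

Fix $d$, and shrink $r$ accordingly. Computing in the basis $x^j\,dx/x$,
and taking residues along $|x|=r$, we find
$${\rm Tr}(U^d)=\sum_{j\geq0}{\rm Res}\,u_d^s
\Big(\frac x{\sigma^d(x)}\Big)^j\frac{dx}x
={\rm Res}\,\frac{u_d^s\,\sigma^d(x)}{\sigma^d(x)-x}\,\frac{dx}x.$$ The
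last form is regular at $0$. By Proposition 4.1, the sum of its residues
in the disc is
$$-\sum_{x\in{\bf F}_{p^d}^\ast}\frac{\alpha_0^s}{1-\alpha_1/\alpha_0}.$$
So $\det(1-TU)$ and $L_p(s,2,T)$ have the same logarithm.

\bigskip\bigskip
\centerline{\bf 5. The Euler Factor at $p$}

\bigskip
Let $p$ be odd, let $K={\bf Q}(\zeta_p)$, and let $X={\bf
P}^1_K-\{0,1,\infty\}$ with coordinate $t$. The uniformization by $G_p$
gives a representation of $\pi_1(X({\bf C}))$ in ${\rm PGL}_2$ with
algebraic integer entries. It therefore gives a continuous homomorphism
$$\rho:\pi_1(X_{\overline K})\to{\rm PGL}_2(\overline{\bf Q}_l)$$ with
Zariski dense image. The three local monodromies lift to ${\rm SL}_2$ with
product $1$ and with traces $2$, $0$ and $\zeta_{2p}+\zeta_{2p}^{-1}$.
These traces determine an irreducible representation. Since one of them is
$0$, the signs of the other two can be chosen freely. So $\rho$ is
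determined by its three local conjugacy classes. These classes are
preserved by ${\rm Gal}(\overline K/K)$, and the centralizer of $\rho$ is
trivial. Hence $\rho$ extends uniquely to $\pi_1(X)$. Compare [Da].

For even $k\geq2$, let ${\cal S}_k$ be the lisse sheaf on $X$ obtained from
$\rho$ by the representation ${\rm Sym}^k\otimes\det^{-k/2}$ and the Tate
twist $(-k/2)$. We define
$$H_k=H^1({\bf P}^1_{\overline K},j_\ast{\cal S}_k).$$ It is the image of
$H^1_c(X_{\overline K},{\cal S}_k)$ in $H^1(X_{\overline K},{\cal S}_k)$.

We shall use the following fact twice ([SGA7] XIII 2.1). Let ${\cal Y}$ be
a smooth affine curve over a henselian discrete valuation ring in which $l$
is invertible, with geometric special fibre $Y_0$ and geometric generic
fibre $Y_1$. Let ${\cal G}$ be a lisse sheaf on ${\cal Y}$. Its nearby
cycles are ${\cal G}|_{Y_0}$, so there are Galois equivariant maps
$$H^1_c(Y_0,{\cal G})\to H^1_c(Y_1,{\cal G})\to H^1(Y_1,{\cal G})
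\to H^1(Y_0,{\cal G}),\eqno(5.1)$$ whose composite is the natural map.

Let $\lambda=\zeta_p-1$, let ${\cal O}={\bf Z}_p[\zeta_p]$, and put
$t=-4\lambda^{2p}x$. The smooth curve
$${\cal X}={\rm Spec}\,{\cal O}[x,x^{-1},(1+4\lambda^{2p}x)^{-1}]$$ has
generic fibre $X\otimes K_{\mathfrak p}$ and special fibre ${\bf G}_m$ over
${\bf F}_p$.

\bigskip
\noindent{\bf Proposition 5.1.} The restriction of $\rho$ to $X\otimes
K_{\mathfrak p}$ extends to ${\cal X}$. On the special fibre it is the
projective representation defined by ${\rm Kl}_2$, for a suitable $\psi$.

\bigskip
\noindent{\bf Proof.} Make the substitution $t=4t'(1-t')$. By the quadratic
transformation of Gauss, $F$ becomes
${}_2F_1(\frac12-\frac1p,\frac12+\frac1p;1;t')$. By Euler's integral, the
monodromy of this function is that of the rank two sheaf ${\cal V}$ with
fibres
$$H^1_c\big({\bf P}^1-\{0,1,t',\infty\},{\cal L}_\chi(f)\big),\qquad
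f(u)=\frac{1-u}{1-t'/u},$$ where ${\cal L}_\chi$ is the Kummer sheaf of a
suitable character of order $2p$. This sheaf is defined over $K$. Since the
centralizer is trivial, the projective representation of ${\cal V}$ is the
pull-back of $\rho$ over $K$ as well as over $\overline K$.

Put $t'=-\lambda^{2p}x'$ and $u=-\lambda^pz$. Then
$$f=1+\lambda^p\,\frac{z+x'/z}{1-\lambda^px'/z}.$$ Let ${\cal O}'$ be the
henselization of ${\cal O}[x']$ at the prime $(\lambda)$. Let ${\cal Y}$ be
the $z$-line over ${\cal O}'$ with $z$, $1+\lambda^pz$ and $z-\lambda^px'$
inverted. The cover defined by $\sqrt f$ is \'etale over ${\cal Y}$ and is
split on the special fibre. For the $p$-th root we use the degeneration of
Kummer theory to Artin--Schreier theory ([SOS]). Writing
$f^{1/p}=1+\lambda w$, we get the monic equation
$$\frac{(1+\lambda w)^p-1}{\lambda^p}=\frac{z+x'/z}{1-\lambda^px'/z}.$$ It
defines a finite \'etale cover of ${\cal Y}$, with automorphism
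$w\mapsto\zeta_pw+1$ and special fibre $w^p-w=z+x'/z$. So ${\cal
L}_\chi(f)$ extends to ${\cal Y}$, and on the special fibre it is ${\cal
L}_\psi(z+x'/z)$.

For this sheaf the composite (5.1) is an isomorphism of spaces of dimension
two. So the first map in (5.1) is injective, and hence bijective. Thus
${\cal V}$ is unramified over ${\cal O}'$, and over the residue field
${\bf F}_p(x')$ it is ${\rm Kl}_2$. The map $x=x'(1+\lambda^{2p}x')$ is the
identity on the special fibre and is \'etale along it. So $\rho$ is
unramified at the generic point of the special fibre of ${\cal X}$, and has
the required restriction there. The proposition now follows from the purity
of the branch locus.

\bigskip
\noindent{\bf Proof of Theorem 0.4.} We have $\det{\rm
Kl}_2=\overline{\bf Q}_l(-1)$. So by Proposition 5.1, the sheaf ${\cal
S}_k$ extends to ${\cal X}$ with special fibre ${\rm Sym}^k{\rm Kl}_2$. By
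(5.1), the unramified representation
$$H_k'=H^1({\bf P}^1_{\overline{\bf F}_p},j_\ast{\rm Sym}^k{\rm Kl}_2)$$ of
the decomposition group at $\mathfrak p$ is a subquotient of $H_k$. It
suffices to show that $\dim H_k'\geq\dim H_k$.

Let $W$ be the representation ${\rm Sym}^k\otimes\det^{-k/2}$ of ${\rm
PGL}_2$, and let $w_m$ be the dimension of the space fixed by an element of
order $m$. A nontrivial unipotent element fixes a line. Since $\rho$ has
dense image, the Euler characteristic formula gives
$$\dim H_k=(k+1)-1-w_2-w_p.$$

The sheaf ${\rm Kl}_2$ has nontrivial unipotent monodromy at $0$. At
$\infty$, its inertia representation is induced from the product of ${\cal
L}_\psi(2\sqrt x)$ with a tame character ([K] 10.4.5, [FW1]). So the image
of the inertia group in ${\rm PGL}_2$ is a dihedral group $D$ of order $2p$,
and the Swan conductor of $W$ is $(k+1-w_p)/2$. The
Grothendieck--Ogg--Shafarevich formula gives
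$$\dim H_k'\geq\frac{k+1-w_p}2-1-\dim W^D.$$ Finally, we have
$$w_2=\frac{\dim W-w_p}2+\dim W^D.$$ Indeed, this holds for the trivial
character of $D$, for its sign character, and for each of its irreducible
representations of dimension two. Substituting, we get $\dim H_k'\geq\dim
H_k$. This completes the proof.

\bigskip\bigskip
\noindent{\bf References}

\bigskip
\noindent[AS] A. Adolphson and S. Sperber, {\it Exponential sums and
Newton polyhedra: cohomology and estimates}, Ann. Math. 130 (1989),
367--406.

\medskip
\noindent[BK] K. Buzzard and L. Kilford, {\it The $2$-adic eigencurve at
the boundary of weight space}, Compositio Math. 141 (2005), 605--619.

\medskip
\noindent[C] B. Conrad, {\it Irreducible components of rigid spaces}, Ann.
Inst. Fourier 49 (1999), 473--541.

\medskip
\noindent[CM] R. Coleman and B. Mazur, {\it The eigencurve}, London Math.
Soc. Lecture Note Ser. 254 (1998), 1--113.

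\medskip
\noindent[Da] H. Darmon, {\it Rigid local systems, Hilbert modular forms,
and Fermat's last theorem}, Duke Math. J. 102 (2000), 413--449.

\medskip
\noindent[DGMS] C. Doran, T. Gannon, H. Movasati and K. Shokri, {\it
Automorphic forms for triangle groups}, Commun. Number Theory Phys. 7
(2013), 689--737.

\medskip
\noindent[DWX] C. Davis, D. Wan and L. Xiao, {\it Newton slopes for
Artin--Schreier--Witt towers}, Math. Ann. 364 (2016), 1451--1468.

\medskip
\noindent[Dw1] B. Dwork, {\it $p$-Adic cycles}, Publ. Math. IHES 37 (1969),
27--115.

\medskip
\noindent[Dw2] B. Dwork, {\it Bessel functions as $p$-adic functions of the
argument}, Duke Math. J. 41 (1974), 711--738.

\medskip
\noindent[FSY] J. Fres\'an, C. Sabbah and J.-D. Yu, {\it Hodge theory of
Kloosterman connections}, Duke Math. J. 171 (2022), 1649--1747.

\medskip
\noindent[FW1] L. Fu and D. Wan, {\it $L$-functions for symmetric products
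of Kloosterman sums}, J. Reine Angew. Math. 589 (2005), 79--103.

\medskip
\noindent[FW2] L. Fu and D. Wan, {\it Trivial factors for $L$-functions of
symmetric products of Kloosterman sheaves}, Finite Fields Appl. 14 (2008),
549--570.

\medskip
\noindent[GK] E. Grosse-Kl\"onne, {\it On families of pure slope
$L$-functions}, Documenta Math. 8 (2003), 1--42.

\medskip
\noindent[H] C. D. Haessig, {\it $L$-functions of symmetric powers of
Kloosterman sums (unit root $L$-functions and $p$-adic estimates)}, Math.
Ann. 369 (2017), 17--47.

\medskip
\noindent[HS] C. D. Haessig and S. Sperber, {\it Symmetric power
$L$-functions of the hyper-Kloosterman family}, preprint, 2024.

\medskip
\noindent[HLLT] J. W. Hoffman, W.-C. W. Li, L. Long and F.-T. Tu, {\it
Traces of Hecke operators via hypergeometric character sums},
arXiv:2408.02918.

\medskip
\noindent[K] N. Katz, {\it Gauss Sums, Kloosterman Sums, and Monodromy
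Groups}, Princeton University Press, 1988.

\medskip
\noindent[LW] C. Liu and D. Wan, {\it $T$-adic exponential sums over finite
fields}, Algebra Number Theory 3 (2009), 489--509.

\medskip
\noindent[LWX] R. Liu, D. Wan and L. Xiao, {\it The eigencurve over the
boundary of weight space}, Duke Math. J. 166 (2017), 1739--1787.

\medskip
\noindent[R] D. Roe, {\it The $3$-adic eigencurve at the boundary of weight
space}, Int. J. Number Theory 10 (2014), 1791--1806.

\medskip
\noindent[S] S. Sperber, {\it Congruence properties of the hyperkloosterman
sum}, Compositio Math. 40 (1980), 3--33.

\medskip
\noindent[SGA7] P. Deligne and N. Katz, {\it Groupes de Monodromie en
G\'eom\'etrie Alg\'ebrique II}, Lecture Notes in Math. 340, Springer-Verlag,
1973.

\medskip
\noindent[SOS] T. Sekiguchi, F. Oort and N. Suwa, {\it On the deformation of
Artin--Schreier to Kummer}, Ann. Sci. \'Ecole Norm. Sup. 22 (1989),
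345--375.

\medskip
\noindent[W] D. Wan, {\it Dwork's conjecture on unit root zeta functions},
Ann. Math. 150 (1999), 867--927.

\medskip
\noindent[We] B. Wei, {\it Symmetric power $L$-functions of a weighted
hyper-Kloosterman family}, arXiv:2609.08546.

\end{document}
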